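\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lm}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\mathrm{Ad}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{eg}{Example}

\title[Harmonic spheres and Calogero--Moser equilibria]{Harmonic spheres in symmetric spaces, Calogero--Moser equilibria and the failure of rational parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

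\begin{document}

\begin{abstract}
We reduce the construction of harmonic two-spheres in an arbitrary compact symmetric space, inner or outer, to a finite-dimensional variational problem. Up to dressing, the harmonic spheres of energy $4\pi d$ are exactly the critical points of one explicit rational function, the potential of a Calogero--Moser system of $d$ particles with spin. We then show that in general these critical points cannot be parametrized rationally. For five infinite families of targets, among them the outer spaces $SU(2m)/SO(2m)$, the space of harmonic spheres has irreducible components which dominate curves of arbitrarily large genus.
\end{abstract}

\maketitle

\section{Introduction}

A harmonic map from the two-sphere into a compact Lie group or symmetric space lifts to a holomorphic curve in a loop group, its \emph{extended solution}, and this curve is algebraic \cite{Se,Uh}. In the scheme of Dorfmeister, Pedit and Wu \cite{DPW}, the lift is obtained by integrating a meromorphic one-form, the \emph{potential}. Most potentials produce logarithms when they are integrated, and so do not define a map of the sphere.

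Burstall and Guest \cite{BG} sorted the harmonic spheres in Lie groups and inner symmetric spaces into finitely many classes, and gave a Weierstrass formula for each class. Their theory was carried over to outer symmetric spaces by Eschenburg, Mare and Quast \cite{EMQ} and refined by Correia and Pacheco \cite{CP}. These formulae involve successive integrations whose residues must vanish, and they do not display the energy. For $U(n)$, Ferreira, Sim\~oes and Wood \cite{FSW} removed the integrations, but the energy of the resulting map depends on cancellations among the data. The space of harmonic spheres of a \emph{given energy} has been described for particular targets: $S^4$ by Verdier \cite{Ve} and Loo \cite{Lo}, $S^{2m}$ by Fern\'andez \cite{Fe}, $\C P^2$ by Crawford \cite{Cr}, and $U(n)$, in terms of monads, by Anand \cite{An1,An2}. Two questions remain. What are the equations of this space for a general target? Can its points be written down rationally in terms of free parameters?

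We answer both questions. Let $N=G/K$ be an irreducible compact symmetric space, with Cartan decomposition $\mathfrak g=\lk\oplus\lm$, and let $\cO\subset\lm^\C$ be the cone of highest weight vectors. For distinct points $z_1,\dots,z_d\in\C$ and \emph{spins} $S_1,\dots,S_d\in\cO$, put
\begin{equation}\label{W}
W=\sum_{a<b}\frac{\langle S_a,S_b\rangle}{(z_a-z_b)^2},\qquad\quad \eta=\sum_{a=1}^d\frac{S_a}{(z-z_a)^2}\,dz .
\end{equation}
For $N=SU(n)$, the function $W$ is the potential energy of the Calogero--Moser system with spin of Gibbons and Hermsen \cite{GH}. Theorem \ref{main} states that \emph{$\eta$ is the potential of a harmonic sphere if and only if $(z_a,S_a)$ is a critical point of $W$, that this sphere has energy $4\pi d$, and that every harmonic sphere in $N$ is obtained from one of these by dressing.} The statement and its proof are the same for classical and exceptional spaces, for inner and outer ones, and for all uniton numbers. It follows that the space of based harmonic spheres of energy $4\pi d$ is covered by charts, each isomorphic to the set of unordered critical points of $W$.

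The answer to the second question is negative. Theorem \ref{genus} states that \emph{if $m\geq5$ and $N$ is one of}
\begin{equation}\label{five}
SU(2m),\qquad Sp(m),\qquad G_m(\C^{2m}),\qquad Sp(m)/U(m),\qquad SU(2m)/SO(2m),
\end{equation}
\emph{then the space of harmonic spheres in $N$ has an irreducible component which dominates a curve whose genus is the integer nearest to $(m-2)^2/12$.} Such a component is not unirational. So for these targets no countable list of rational formulae in free complex parameters yields all the based extended solutions of fixed energy.

The proofs run as follows. In Section \ref{cm} we use a generic dressing transformation to make the extended solution cross the boundary of the big cell transversally. The potential then has the form \eqref{W}, and at each pole the infinitely many residue conditions collapse to two, which are the partial derivatives of $W$. General position under dressing was used by Guest and Ohnita \cite{GO} to deform harmonic maps, and the poles of potentials were analysed for the target $S^2$ by Dorfmeister and Haak \cite{DH}. The model for our theorem is the description of rational Schr\"odinger potentials with trivial monodromy by Calogero--Moser ``locus'' equations \cite{AMM,DG}. In Section \ref{nonrat} we show that the ramification of a harmonic sphere of maximal uniton number cannot be removed by deformation, and we relate certain such spheres, by apolarity, to a Hurwitz curve studied by Liu and Osserman \cite{LO}. This curve is a relative of the Lam\'e curves whose genera were found in \cite{EGMP}. Section \ref{examples} contains examples.

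\section{Groups of twisted algebraic loops}\label{loops}

We begin with the facts about loop groups that will be needed. A harmonic sphere lifts to the universal cover of its target, and then splits according to the de Rham factors. So we assume that $N=G/K$ is irreducible and simply connected, with base point $x_0$. Here $G\subset SU(n)$ is compact, connected and simply connected, and $K$ is the fixed group of an involution $\sigma$. The Killing form of $\mathfrak g^\C$ is written $\langle\cdot,\cdot\rangle$.

Let $\cG$ be the group of loops $g:\C^*\to G^\C$ whose entries are Laurent polynomials and which satisfy $\sigma(g(\lambda))=g(-\lambda)$. Let $\cP^\pm$ be the subgroups of loops polynomial in $\lambda^{\pm1}$, and set
$$\cN=\{g\in\cP^-\,|\,g(\infty)=e\},\qquad \cG_u=\{g\in\cG\,|\,g(S^1)\subset G\}.$$
Then $\cP^-=\cN K^\C$. We put $\cF=\cG/\cP^+$, with base point $o$, and call the action of $\cP^+$ on $\cF$ the \emph{dressing action}. A simple Lie group $H$ is the case $G=H\times H$. In that case we identify $\cG$ with the untwisted loop group of $H^\C$, identify $\lm$ with $\mathfrak h$, and use a representation $H\subset SU(n)$.

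The $K$-module $\lm^\C$ is irreducible unless $N$ is Hermitian, in which case it is the sum of two mutually dual irreducible modules. Choose a highest weight vector $f_i$ in each summand. The curve
$$c_i(t)=\exp(t^{-1}\lambda^{-1}f_i)\cdot o$$
is an orbit of a root subgroup $SL_2$, and it extends to an embedding of $\PP^1$ in $\cF$.

Up to its centre, $\cG$ is an affine Kac--Moody group. The subgroups $\cP^\pm$ are opposite parabolic subgroups, and the $\lambda^{-1}f_i$ are the negative Chevalley generators which do not lie in $\lk^\C$ \cite[Ch.~8]{Ka}. The Iwasawa, Bruhat and Birkhoff decompositions give the following.

\begin{prop}\label{facts}\cite{Ku,PR,PS}
\begin{enumerate}
\item[a)] We have $\cF=\cG_u/K$. Evaluation at $\lambda=1$ defines a map $\pi:\cF\to N$.
\item[b)] $\cF$ is the increasing union of the projective varieties
$$X_k=\{g\cdot o\,|\,\lambda^k\C[\lambda]^n\subset g\,\C[\lambda]^n\subset\lambda^{-k}\C[\lambda]^n\}.$$
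On each $X_k$, the group $\cP^+$ acts through a connected algebraic group, with finitely many orbits.
\item[c)] The orbits of $\cP^-$, called \emph{strata}, have finite codimension and are transversal to the orbits of $\cP^+$. Only finitely many of them meet a given $X_k$. There is one open stratum, the \emph{big cell} $\cN\cdot o\cong\cN$. The strata of codimension one are the $\Sigma_i=\cP^-\cdot c_i(0)$, and the remaining strata form a closed set.
\item[d)] A holomorphic germ $\Phi(x)$ meets $\Sigma_i$ transversally at $x=0$ if and only if $\Phi(x)=b(x)\cdot c_i(t(x))$, where $b$ is a holomorphic germ in $\cP^-$ and $t(0)=0\neq t'(0)$.
\item[e)] The classes $[c_i]$ form a basis of $H_2(\cF;\mathbb Z)$, dual to the divisors $\overline\Sigma_i$.
\end{enumerate}
\end{prop}

Part d) expresses the usual product decomposition of the translate of the big cell centred at $c_i(0)$.

\section{Harmonic spheres in symmetric spaces}

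\subsection{Extended solutions}
We identify $S^2$ with $\C\cup\{\infty\}$. An \emph{extended solution} is a holomorphic map $\Phi$ from $S^2$ into some $X_k$ whose local holomorphic lifts $g$ to $\cG$ satisfy
\begin{equation}\label{hor}
g^{-1}g_z\in\lambda^{-1}\lm^\C+\mathrm{Lie}\,\cP^+ .
\end{equation}
It is \emph{based} if $\Phi(\infty)=o$. The dressing action preserves both properties.

\begin{thm}\label{ext}\cite{DPW,Se,Uh}
The assignment $\Phi\mapsto\pi\circ\Phi$ is a bijection from the based extended solutions to the harmonic maps $\varphi:S^2\to N$ with $\varphi(\infty)=x_0$.
\end{thm}

Here $\Phi=F\cdot o$, where $F$ is a local extended frame of $\varphi$ in the sense of \cite{DPW}. The loop $F_\lambda F_1^{-1}$ is an extended solution in Uhlenbeck's sense, so her finiteness theorem shows that $\Phi$ takes values in some $X_k$.

\subsection{Energy}
The cocycle $\int_{S^1}\langle X,dY\rangle$ defines a closed invariant two-form on $\cF$. Its pull-back by an extended solution is a fixed multiple of the energy density of $\pi\circ\Phi$ (cf.\ \cite{Se}). The curves $c_i$ are extended solutions. When there are two of them they have the same energy, because the weights of the two $f_i$ have the same length. We scale the metric of $N$ so that this energy is $4\pi$. By Proposition \ref{facts}\,e), the energy of $\pi\circ\Phi$ is then $4\pi d$, where
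\begin{equation}\label{degree}
d=\sum_i\Phi\cdot\overline\Sigma_i .
\end{equation}
We write $\cH_d=\cH_d(N)$ for the set of based extended solutions with this value of $d$. It is preserved by dressing.

\subsection{Weierstrass representation}
Off a finite set, a based extended solution lies in the big cell. So $\Phi=\Psi\cdot o$ for a unique rational map
$$\Psi=e+\lambda^{-1}\Psi_1+\lambda^{-2}\Psi_2+\dots$$
into $\cN$. Condition \eqref{hor} and the base point condition become
\begin{equation}\label{ode}
d\Psi=\lambda^{-1}\Psi\,\eta,\qquad\Psi(\infty)=e .
\end{equation}
The $\lm^\C$-valued form $\eta=d\Psi_1$ is the \emph{potential} of $\Phi$. Conversely, a rational form $\eta$ which is regular at $\infty$ determines the coefficients by the recursion $\Psi_k=\int_\infty^z\Psi_{k-1}\eta$, with $\Psi_0=e$. In general they are multivalued.

\section{Harmonic spheres and Calogero--Moser equilibria}\label{cm}

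\subsection{Spins}
Let $\cO=\bigcup_i\Ad(K^\C)f_i$. Since the weight of $f_i$ is non-zero, $\cO$ is invariant under $\C^*$ and consists of nilpotent matrices.

\begin{lem}\label{spin}
There is a constant $\kappa\neq0$ such that, for all $S\in\cO$ and $X\in\lm^\C$,
$$[S,[S,X]]=-\kappa\,\langle S,X\rangle\,S .$$
In particular $(\mathrm{ad}\,S)^3X=0$, and $[S,X]=0$ implies $\langle S,X\rangle=0$.
\end{lem}

\begin{proof}
We may assume that $S=f_i$, of weight $\mu$ for a maximal torus of $K$, and that $X$ has weight $\nu$. All weights of $\lm^\C$ have length at most $|\mu|$. If $\nu\neq-\mu$, then $|2\mu+\nu|>|\mu|$, so both sides vanish. If $\nu=-\mu$, then $[S,X]$ lies in the Cartan subalgebra of $\lk^\C$. By invariance of the Killing form it equals $\langle S,X\rangle h_\mu$, where $h_\mu$ is dual to $\mu$. This gives the formula with $\kappa=|\mu|^2$.
\end{proof}

Consider the function $W$ and the form $\eta$ of \eqref{W}. With $x=z-z_a$, we have
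$$\eta=\Big(\frac{S_a}{x^2}+A_a+B_ax+\dots\Big)dx,\qquad A_a=\sum_{b\neq a}\frac{S_b}{(z_a-z_b)^2},\quad B_a=-2\sum_{b\neq a}\frac{S_b}{(z_a-z_b)^3}.$$
Then $\partial W/\partial z_a=\langle S_a,B_a\rangle$. The tangent vectors to $\cO$ at $S_a$ are the $[Y,S_a]$ with $Y\in\lk^\C$, and the derivative of $W$ along such a vector is $\langle Y,[S_a,A_a]\rangle$. Hence the critical points of $W$ are the solutions of
\begin{equation}\label{locus}
\sum_{b\neq a}\frac{[S_a,S_b]}{(z_a-z_b)^2}=0,\qquad\sum_{b\neq a}\frac{\langle S_a,S_b\rangle}{(z_a-z_b)^3}=0\qquad(a=1,\dots,d).
\end{equation}

\begin{defn}
An \emph{equilibrium} is a solution of \eqref{locus} with distinct $z_a\in\C$ and with $S_a\in\cO$. We denote by $\cZ_d$ the variety of equilibria modulo permutations of the indices.
\end{defn}

All varieties are given their reduced structure.

\subsection{The residue conditions}

\begin{lem}\label{res}
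Let $S\in\cO$, and let $R(x)=A+Bx+\dots$ be a holomorphic $\lm^\C$-valued function on a disc about $0$. Let $\Psi=e+\sum_{k\geq1}\lambda^{-k}\Psi_k$ be a possibly multivalued solution of $\Psi'=\lambda^{-1}\Psi\,(Sx^{-2}+R)$ on the punctured disc, and put
$$M=\Psi\exp(\lambda^{-1}x^{-1}S)=e+\sum_{k\geq1}\lambda^{-k}M_k .$$
The following are equivalent:
\begin{enumerate}
\item[a)] all the $\Psi_k$ are single-valued;
\item[b)] $[S,A]=0$ and $\langle S,B\rangle=0$;
\item[c)] all the $M_k$ extend holomorphically to $x=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $M^{-1}M'=\lambda^{-1}\exp(-\lambda^{-1}x^{-1}\mathrm{ad}\,S)R$. By Lemma \ref{spin}, this reads
\begin{equation}\label{Meq}
M'=M\Big(\lambda^{-1}R-\lambda^{-2}\,\frac{[S,R]}{x}-\lambda^{-3}\,\frac{\kappa\,\langle S,R\rangle}{2x^2}\,S\Big).
\end{equation}
Assume b). Then $\langle S,A\rangle=0$ by Lemma \ref{spin}, so the three coefficients in \eqref{Meq} are holomorphic at $0$, and c) follows by induction on $k$. Clearly c) implies a).

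Assume a), so that no $M_k'$ has a residue. Since $M_1'=R$, the function $M_1$ is holomorphic. The residue of $M_2'=M_1R-x^{-1}[S,R]$ is $-[S,A]$, so $[S,A]=0$. It follows that $M_2$ and $x^{-1}[S,R]$ are holomorphic, and that $\langle S,A\rangle=0$. By \eqref{Meq}, the residue of $M_3'$ is then $-\frac\kappa2\langle S,B\rangle S$. Hence $\langle S,B\rangle=0$.
\end{proof}

\subsection{Normalization of extended solutions}
We call an extended solution \emph{simple} if it meets no stratum of codimension greater than one and meets each $\Sigma_i$ transversally.

\begin{prop}\label{generic}
For every based extended solution $\Phi$ there is $p\in\cP^+$ such that $p\cdot\Phi$ is simple.
\end{prop}

\begin{proof}
We use Kleiman's theorem \cite{Kl}: in a homogeneous space of a connected complex algebraic group, a general translate of a morphism from a smooth curve is transversal to any given smooth subvariety.

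By Proposition \ref{facts}\,b), there is an orbit $Y$ of $\cP^+$ which contains $\Phi(z)$ for all $z$ outside a finite set $Z$. By Proposition \ref{facts}\,c), the strata cut $Y$ transversally in finitely many smooth subvarieties. So, for general $p$, the restriction of $p\cdot\Phi$ to $S^2\setminus Z$ is transversal to all strata, and in particular it misses those of codimension at least two. For $z\in Z$, the same transversality shows that the big cell is dense in the orbit of $\Phi(z)$. Hence $p\cdot\Phi(z)$ lies in the big cell for general $p$.
\end{proof}

\subsection{Classification of harmonic two-spheres}

\begin{thm}\label{main}
Let $N$ be an irreducible, simply connected symmetric space of compact type, and let $d\geq1$.
\begin{enumerate}
\item[a)] The form $\eta$ of \eqref{W} is the potential of a based extended solution if and only if $(z_a,S_a)$ is an equilibrium. In that case the solution $\Psi$ of \eqref{ode} is rational in $z$ and polynomial in $\lambda^{-1}$, of degree at most $(n-1)d$, and $\Psi\cdot o$ is a simple element of $\cH_d$.
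\item[b)] Every simple element of $\cH_d$ arises in this way from a unique point of $\cZ_d$. Every element of $\cH_d$ is obtained from a simple one by dressing.
\item[c)] $\cH_d$ is a quasi-projective variety, and a) defines an isomorphism from $\cZ_d$ onto a dense Zariski open subset of $\cH_d$. The translates of this subset under $\cP^+$ cover $\cH_d$.
\end{enumerate}
\end{thm}

\begin{proof}
a) If $\eta$ is the potential of an extended solution, then $\Psi$ is single-valued, and Lemma \ref{res} gives \eqref{locus}.

Conversely, suppose that \eqref{locus} holds. The form $\eta$ is regular at $\infty$, and by Lemma \ref{res} the equation \eqref{ode} has no monodromy about any $z_a$. So its solution is single-valued, and near $z_a$ we have
\begin{equation}\label{local}
\Psi=M(x)\exp(-\lambda^{-1}x^{-1}S_a),\qquad x=z-z_a,
\end{equation}
with $M$ holomorphic. Since $S_a^n=0$, each $\Psi_k$ is a rational function with a pole of order at most $n-1$ at each $z_a$ and no other poles. The recursion shows that $\Psi_k$ vanishes to order at least $k$ at $\infty$. Therefore $\Psi_k=0$ for $k>(n-1)d$.

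As $\eta$ takes values in $\lm^\C$, the solution $\Psi$ takes values in $\cN$, and so does $M$. Write $-S_a=\Ad(h)f_i$ with $h\in K^\C$. By \eqref{local},
\begin{equation}\label{cross}
\Psi\cdot o=M(x)h\cdot c_i(x).
\end{equation}
Thus $\Psi\cdot o$ extends across $z_a$ and meets $\Sigma_i$ transversally there, by Proposition \ref{facts}\,d). Condition \eqref{hor} holds off the poles, hence everywhere. So $\Psi\cdot o$ is a simple based extended solution. It leaves the big cell at exactly $d$ points, so it belongs to $\cH_d$ by \eqref{degree}.

b) Let $\Phi=\Psi\cdot o\in\cH_d$ be simple. By \eqref{degree} it leaves the big cell at exactly $d$ points $z_a$, and these are finite because $\Phi$ is based. Near $z_a$, Proposition \ref{facts}\,d) gives $\Phi=M(x)h(x)\cdot c_i(t(x))$, where $M$ and $h$ are holomorphic with values in $\cN$ and $K^\C$. Hence
$$\Psi=M\exp\big(\lambda^{-1}t^{-1}\Ad(h)f_i\big),\qquad\Psi_1=M_1+t^{-1}\Ad(h)f_i .$$
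So $\Psi_1$ has a simple pole at $z_a$, with residue $-S_a$ for some $S_a\in\cO$. Since $\Psi_1(\infty)=0$, we get
\begin{equation}\label{psi1}
\Psi_1=-\sum_a\frac{S_a}{z-z_a}.
\end{equation}
Thus the potential of $\Phi$ has the form \eqref{W}, and a) shows that $(z_a,S_a)$ is an equilibrium. It is determined by \eqref{psi1} up to order. The last assertion is Proposition \ref{generic}.

c) By a) and b), all elements of $\cH_d$ take values in one $X_k$, and their homology classes lie in a finite set. Condition \eqref{hor} is algebraic and closed. So $\cH_d$ is a closed subvariety of a quasi-projective variety of based morphisms $\PP^1\to X_k$. Its simple elements form an open subset $\cH_d^\circ$.

The functions $\Psi_k$ are computed by partial fractions, with coefficients which are regular functions of the equilibrium. In \eqref{cross}, the element $h$ may be chosen locally to depend regularly on $S_a$, in the \'etale topology. Hence the bijection $\cZ_d\to\cH_d^\circ$ is a morphism. Its inverse is also a morphism, because the points $z_a$ form an \'etale cover of $\cH_d^\circ$, on which the residues of $\Psi_1$ are regular functions.

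Finally, $\cP^+$ acts through a connected group, so it preserves each irreducible component of $\cH_d$. By Proposition \ref{generic}, the translates of $\cH_d^\circ$ cover $\cH_d$, and $\cH_d^\circ$ meets every component.
\end{proof}

\begin{cor}\label{comp}
The irreducible components of $\cH_d$ correspond bijectively and birationally to those of $\cZ_d$. Near each of its points, $\cH_d$ is analytically isomorphic to the critical set of $W$ near one of its points.
\end{cor}

All harmonic spheres of energy $4\pi d$ in $N$ are therefore constructed as follows.
\begin{enumerate}
\item Choose a critical point of $W$.
\item Compute the finitely many non-zero $\Psi_k=\int_\infty^z\Psi_{k-1}\eta$ by partial fractions. No logarithm appears.
\item Choose $p\in\cP^+$, and factorize $p\Psi=Fb$ with $F\in\cG_u$ and $b\in\cP^+$.
\item Choose $g\in G$, and put $\varphi=gF|_{\lambda=1}\cdot x_0$.
\end{enumerate}

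\section{Components which are not unirational}\label{nonrat}

In this section $N$ is one of the spaces \eqref{five}, with $m\geq2$, and we use the standard representation, of dimension $n=2m$.

\subsection{Extended solutions of maximal uniton number}
To $\Phi\in\cH_d$ we attach the lattices $L(z)=g\,\C[\lambda]^n$, where $\Phi(z)=g\cdot o$. By \eqref{hor}, the operator $\lambda\partial_z$ preserves the local sections of $L$. Following Segal \cite{Se}, put
$$\Lambda=\sum_{z\in S^2}L(z),\qquad V=\Lambda/\lambda\Lambda\cong\C^n,$$
and for $j\geq0$ let $A_j(z)$ be the image of $\lambda^{-j}L(z)\cap\Lambda$ in $V$. These subspaces increase with $j$.

\begin{prop}\label{open}
Let $\mathcal U_d\subset\cH_d$ be the set of those $\Phi$ for which $\dim A_j(z)=j+1$ for all $z\in S^2$ and $0\leq j<n$. Then $\mathcal U_d$ is Zariski open, $V$ is a vector bundle over $\mathcal U_d$, and the $A_j$ are subbundles of $V$ over $\mathcal U_d\times S^2$. For each $\Phi\in\mathcal U_d$, the $A_j$ form the osculating flag of a linearly full curve $f=A_0:\PP^1\to\PP(V)$.
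\end{prop}

\begin{proof}
Fix $\Phi\in\cH_d$. Off a finite set of points the $A_j$ are bundles, with $\partial_zA_j\subset A_{j+1}$, and the fibres of $A_0$ span $V$. If $A_j$ and $A_{j+1}$ have the same rank, then $A_j$ is constant and contains all the fibres of $A_0$, so $A_j=V$. Hence the rank of $A_j$ is at least $\min(j+1,n)$. The number
$$\delta(\Phi)=\dim\Lambda/L(z)=\sum_{j\geq0}\big(n-\dim A_j(z)\big)$$
does not depend on $z$. It is therefore at most $n(n-1)/2$, with equality exactly when $A_j$ has generic rank $j+1$ for all $j<n$.

The dimension of a linear span is lower semicontinuous, and hence so is $\delta$. Thus the set where $\delta=n(n-1)/2$ is open, and $\Lambda$ varies algebraically on it. On this set, for $j\leq n$, the number
$$\dim\,(L(z)+\lambda^j\Lambda)/\lambda^j\Lambda=\sum_{i<j}\dim A_i(z)$$
is lower semicontinuous in $(\Phi,z)$. So it is at most its value $j(j+1)/2$ at a generic $z$, and equality for all $j$ is an open condition on $(\Phi,z)$. Since $S^2$ is compact, $\mathcal U_d$ is open. The $A_j$ have constant dimension there, so they are subbundles. The last assertion follows from $\partial_zA_j\subset A_{j+1}$ and the fullness of $A_0$.
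\end{proof}

For $1\leq k<n$, differentiation induces a non-zero map of line bundles
$$\theta_k:A_{k-1}/A_{k-2}\to(A_k/A_{k-1})\otimes T^*\PP^1,\qquad\text{where }A_{-1}=0 .$$
If $a_0<\dots<a_{n-1}$ are the orders of vanishing of the hyperplane sections of $f$ at a point, then $\theta_k$ vanishes there to order $a_k-a_{k-1}-1$.

\begin{defn}
A linearly full curve $f:\PP^1\to\PP^{2m-1}$ is of \emph{Halphen type} if $\theta_m$ has exactly four zeros, all simple and different from $\infty$, and the other $\theta_k$ have no zeros.
\end{defn}

By Proposition \ref{open}, the number of zeros of each $\theta_k$ is locally constant on $\mathcal U_d$. So the extended solutions whose curve $f$ is of Halphen type form a Zariski open subset $\mathcal V_d$ of $\cH_d$.

\subsection{Curves of Halphen type}
Put $D=2m+1$. Let $P_D$ be the space of polynomials in $X$ of degree at most $D$, regarded as binary forms, and let $\nu_z(X)=(X-z)^D$. The apolarity pairing on $P_D$ is defined by $\{y,\nu_z\}=y(z)$. It is $SL_2$-invariant, and it pairs $(X-z)^a$ non-trivially with $(X-z)^b$ only when $a+b=D$.

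By Pl\"ucker's formula a curve of Halphen type has degree $D$. So it is the projection
$$f_\Pi(z)=[\nu_z]\in\PP(P_D/\Pi)$$
of the rational normal curve from a unique two-dimensional subspace $\Pi\subset P_D$. The hyperplane sections of $f_\Pi$ form the annihilator of $\Pi$. Their orders of vanishing at a point are therefore the integers in $[0,D]$ other than $D-a$ and $D-b$, where $a,b$ are the orders of vanishing of $\Pi$. Hence $f_\Pi$ is of Halphen type if and only if $\Pi$ has orders $(0,m+1)$ at four points of $\C$ and orders $(0,1)$ elsewhere. We call such a $\Pi$ a \emph{Halphen pencil}. It is the same thing as a rational map of degree $D$ with four finite critical points of local degree $m+1$, taken up to M\"obius transformations of the target.

For a quartic $Q$ and a number $E$, consider the operator
$$T_{Q,E}\,y=Qy''-mQ'y'+\Big(\frac{D(D-1)}{12}\,Q''+E\Big)y ,$$
which is the Brioschi--Halphen form of Lam\'e's operator. Let $\tilde Q(z,w)$ be the symmetric polarization of $Q$ of bidegree $(2,2)$. Then
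\begin{equation}\label{beta}
(T_{Q,E}\,\nu_z)(w)=(w-z)^{D-2}\big(D(D-1)\,\tilde Q(z,w)+E\,(w-z)^2\big).
\end{equation}
By linearity it is enough to check this for $Q=(X-c)^4$, where $\tilde Q=(z-c)^2(w-c)^2$. Formula \eqref{beta} shows that $T_{Q,E}$ preserves $P_D$ and depends $SL_2$-equivariantly on $(Q,E)$. It also shows that the form $\beta(x,y)=\{T_{Q,E}\,x,y\}$ is skew. The Pfaffian $\mathrm{Pf}(Q,E)$ of $\beta$ is an $SL_2$-invariant homogeneous polynomial of degree $m+1$, and $\mathrm{Pf}(0,1)\neq0$.

\begin{lem}\label{pencil}
The assignment $(Q,E)\mapsto\ker T_{Q,E}$ is an isomorphism from the variety of zeros of $\mathrm{Pf}$ with $Q$ monic and with distinct roots onto the variety of Halphen pencils. The form $\beta$ induces a symplectic form on $P_D/\Pi$, for which the osculating flag of $f_\Pi$ satisfies $A_j^\perp=A_{n-2-j}$.
\end{lem}

\begin{proof}
Let $\Pi$ be a Halphen pencil. It has a basis $p=X^D+O(X^{D-2})$, $q=X^{D-1}+\dots$, whose Wronskian is a multiple of $Q^m$, where $Q$ is the monic quartic vanishing at the four points. The polynomial $p'q''-p''q'$ has degree at most $4m-2$ and is divisible by $Q^{m-1}$. So $\Pi$ is the solution space of an equation
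$$Qy''-mQ'y'+Ry=0,\qquad\deg R\leq2 .$$
Put $y=p$ and compare the coefficients of $X^{D+2}$ and $X^{D+1}$. This gives $R=\frac{D(D-1)}{12}Q''+E$ for some constant $E$. Thus $\Pi=\ker T_{Q,E}$, and $(Q,E)$ depends regularly on $\Pi$.

Conversely, let $\mathrm{Pf}(Q,E)=0$. The kernel $\Pi$ of $\beta$ has positive even dimension and consists of solutions of a second order equation, so $\dim\Pi=2$. In particular $\Pi$ depends regularly on $(Q,E)$. The exponents of the equation at a root of $Q$ are $0$ and $m+1$. The Wronskian of $\Pi$ is a multiple of $Q^m$, of degree $2D-2$, so $\Pi$ has orders $(0,1)$ at all other points of $\PP^1$.

Finally, by \eqref{beta}, $\beta(\nu_z,\nu_w)$ vanishes to order $n-1$ along $z=w$. So $A_i$ and $A_j$ are orthogonal whenever $i+j\leq n-2$.
\end{proof}

\subsection{The genus}
Let $\mathfrak a$ be the plane of quartics $a(X^4+1)+bX^2$. We recall some classical facts. Every quartic with distinct roots is $SL_2$-conjugate to an element of $\mathfrak a$. The transformations $X\mapsto\pm X^{\pm1}$ form a four-group, whose lifts to $SL_2$ fix $\mathfrak a$ pointwise. The normalizer of this four-group acts on $\mathfrak a$ as the reflection group $\mathfrak S_3$, and its invariants are generated by the invariants $g_2,g_3$ of the quartic, of degrees $2$ and $3$. Put
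$$\Gamma_m=\{\mathrm{Pf}=0\}\subset\PP(\mathfrak a\oplus\C),\qquad\mathcal C_m=\Gamma_m/\mathfrak S_3\subset\PP(1,2,3),$$
where the weighted projective plane has coordinates $[E:g_2:g_3]$.

We need the following case of the results of Liu and Osserman.

\begin{thm}\label{lo}\cite{LO}
Let $2\leq e_i\leq D$ satisfy $\sum_{i=1}^4(e_i-1)=2D-2$. Consider the rational maps of degree $D$ with four ordered critical points, of local degrees $e_i$, and with distinct critical values. Their Hurwitz space is irreducible, and the number of such covers with given critical values is $\min_ie_i(D+1-e_i)$.
\end{thm}

\begin{prop}\label{curve}
The plane curve $\Gamma_m$ is smooth of degree $m+1$. The genus of $\mathcal C_m$ is the integer nearest to $(m-2)^2/12$.
\end{prop}

\begin{proof}
Let $\mathrm{Hur}$ be the curve of rational maps of degree $D$ with four ordered critical points of local degree $m+1$, modulo M\"obius transformations of source and target. The critical values are distinct, because $2(m+1)>D$. By Theorem \ref{lo}, their cross-ratio makes $\mathrm{Hur}$ a connected unramified cover of $\PP^1\setminus\{0,1,\infty\}$ of degree $(m+1)^2$.

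The critical points can be moved to $(x,-x,1/x,-1/x)$, uniquely up to the four-group. They are then the roots of $Q=X^4+tX^2+1$ for some $t\neq\pm2$. The four-group fixes $(Q,E)$, and so it preserves the pencil $\ker T_{Q,E}$. Hence Lemma \ref{pencil} identifies $\mathrm{Hur}$ with the normalization of the part of $\Gamma_m$ lying over $t\neq\pm2,\infty$.

Since $\mathrm{Pf}(0,1)\neq0$, the projection $\Gamma_m\to\PP(\mathfrak a)$ is finite, of degree at most $m+1$. It follows that $\Gamma_m$ is irreducible and that $\mathrm{Hur}$ has at most $3(m+1)$ punctures. Its genus $g$ therefore satisfies
$$2g-2\geq(m+1)^2-3(m+1),\qquad\text{that is,}\qquad g\geq\tfrac12m(m-1).$$
An irreducible plane curve of degree at most $m+1$ has geometric genus this large only if it is smooth of degree $m+1$.

The holomorphic one-forms on $\Gamma_m$ are the residues of $P\,\Omega/\mathrm{Pf}$, where $\Omega$ is the standard two-form in homogeneous coordinates and $P$ is a form of degree $m-2$. Under $\mathfrak S_3$, the polynomial $\mathrm{Pf}$ is invariant and $\Omega$ transforms by the sign. So the one-forms on $\mathcal C_m$ correspond to the alternating $P$. These are the products of the alternating cubic on $\mathfrak a$ with the polynomials in $E,g_2,g_3$ of weighted degree $m-5$. The number of solutions of $i+2j+3k=m-5$ in non-negative integers is the integer nearest to $(m-2)^2/12$.
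\end{proof}

\subsection{Failure of rational parametrization}

\begin{thm}\label{genus}
Let $m\geq5$ and let $N$ be one of the spaces \eqref{five}. For some $d$, the variety $\cH_d(N)$ has an irreducible component which admits a dominant rational map to the curve $\mathcal C_m$. The genus of this curve is the integer nearest to $(m-2)^2/12$, and it is positive. In particular this component is not unirational, and neither is the corresponding component of $\cZ_d$.
\end{thm}

\begin{proof}
By Proposition \ref{open} and Lemma \ref{pencil}, the pair $(Q,E)$ is a regular function on the open set $\mathcal V_d\subset\cH_d(N)$. So we have morphisms
$$\rho:\mathcal V_d\to\mathcal C_m,\qquad\rho=[E:g_2(Q):g_3(Q)].$$
We claim that every Halphen pencil $\Pi$ arises from an element of some $\mathcal V_d$.

Let $A_\bullet(z)$ be the osculating flag of $f_\Pi$. By Lemma \ref{pencil} it is an isotropic flag. Choose a basis $\epsilon_0,\dots,\epsilon_{n-1}$ of $P_D/\Pi$ adapted to $A_\bullet(\infty)$ such that, for $j<k$, the number $\beta(\epsilon_j,\epsilon_k)$ is $1$ if $j+k=n-1$ and $0$ otherwise. This identifies $P_D/\Pi$ with a fixed symplectic space $\C^n$. We can write $A_\bullet(z)=u(z)A_\bullet(\infty)$, where $u$ is a rational function with lower unitriangular values in $Sp(m)^\C$ and $u(\infty)=e$. Since $\partial_zA_j\subset A_{j+1}$, the non-zero entries of $u^{-1}du$ lie on the subdiagonal. Put
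$$\gamma(\lambda)=\mathrm{diag}(1,\lambda,\dots,\lambda^{n-1}),\qquad s=\gamma(-1),\qquad\Psi=\gamma^{-1}u\gamma .$$
Then $\Psi$ is polynomial in $\lambda^{-1}$ with constant term $e$, and $\Psi^{-1}d\Psi=\lambda^{-1}u^{-1}du$. Since $\gamma$ multiplies $\beta$ by a scalar, $\Psi$ takes values in $Sp(m)^\C$. This makes $\Psi\cdot o$ a based extended solution for $Sp(m)$ and for $SU(2m)$.

Moreover $\Psi(-\lambda)=s\Psi(\lambda)s^{-1}$. So $\Psi$ is twisted with respect to the involution $\Ad(s)$ of $SU(2m)$ and of $Sp(m)$, whose symmetric spaces are $G_m(\C^{2m})$ and $Sp(m)/U(m)$. It is also twisted with respect to the outer involution $\Ad(s)\circ\vartheta$ of $SU(2m)$, where $\vartheta$ is the involution fixing $Sp(m)$. The fixed group of $\Ad(s)\circ\vartheta$ is the stabilizer of the symmetric form $\beta(x,sy)$, so its symmetric space is $SU(2m)/SO(2m)$.

In each of the five cases we obtain a based extended solution, with
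$$L(z)=\gamma^{-1}\sum_{j=0}^{n-1}\lambda^jA_j(z)[\lambda],\qquad\Lambda=\gamma^{-1}\C[\lambda]^n .$$
It lies in some $\mathcal V_d$, and its curve is $f_\Pi$. This proves the claim.

Hence the images of the $\mathcal V_d$ cover all but finitely many points of $\mathcal C_m$. The $\mathcal V_d$ have only countably many irreducible components in all, so $\rho$ is non-constant on one of them. As $\mathcal V_d$ is open, the closure of that component is an irreducible component of $\cH_d(N)$. The genus is given by Proposition \ref{curve}. A unirational variety has no non-constant rational map to a curve of positive genus, and the assertion about $\cZ_d$ follows from Corollary \ref{comp}.
\end{proof}

\begin{rem}
The map $\rho$ is invariant under dressing. A family in $\mathcal V_d$ which depends rationally on free complex parameters lies in a single fibre of $\rho$. Consequently, countably many such families cannot cover the component of Theorem \ref{genus}. This is consistent with \cite{FSW}: the formulae given there produce all harmonic spheres in $U(n)$, but the data which yield a prescribed energy are not free.
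\end{rem}

\section{Examples}\label{examples}

\subsection{Classical outer symmetric spaces}
Up to a constant factor, the spins and their products are as follows. A dot denotes the standard symmetric bilinear form, $\omega$ denotes the symplectic form, and the Grassmannian is that of oriented planes, with $p,q\geq3$.
$$
\begin{array}{|c|c|c|}
\hline
N & S\in\cO & \langle S,S'\rangle\\ \hline
S^q\ (q\geq3) & u,\quad u\cdot u=0 & u\cdot u'\\
G_p(\R^{p+q}) & u\otimes v,\quad u\cdot u=v\cdot v=0 & (u\cdot u')(v\cdot v')\\
SU(n)/SO(n)\ (n\geq 3) & uu^T,\quad u\cdot u=0 & (u\cdot u')^2\\
SU(2n)/Sp(n) & u\wedge v,\quad\omega(u,v)=0 & \omega(u,u')\omega(v,v')-\omega(u,v')\omega(v,u')\\ \hline
\end{array}
$$
The first two rows are outer when $q$ is odd and when $pq$ is odd, respectively, but the formulae hold in either case.

\subsection{Harmonic spheres of low energy}
Let $N$ be arbitrary. For $d=1$ there is no equation. For $d=2$, by Lemma \ref{spin}, the only equation is $[S_1,S_2]=0$.

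For $d=3$, put $U_a=(z_b-z_c)^2S_a$, where $\{a,b,c\}=\{1,2,3\}$. The first equations of \eqref{locus} become
\begin{equation}\label{three}
[U_a,\,U_1+U_2+U_3]=0\qquad(a=1,2,3).
\end{equation}
By Lemma \ref{spin} they imply $\langle U_a,U_b+U_c\rangle=0$ for each $a$. Hence all the $\langle U_a,U_b\rangle$ vanish, and the second equations of \eqref{locus} hold automatically. Thus \eqref{three} describes, up to dressing, the harmonic spheres of energy $12\pi$ in every irreducible compact symmetric space.

\begin{eg}
For $N=S^4$, two vectors of $\lm^\C=\C^4$ commute only if they are linearly dependent. So either the $U_a$ are all parallel, or they span an isotropic plane and $U_1+U_2+U_3=0$. The second alternative depends on $3+1+4=8$ complex parameters: the points $z_a$, the plane, and two vectors in it. Letting $\varphi(\infty)$ vary gives real dimension $20$. This agrees with the complex dimension $2d+4$ found in \cite{Lo,Ve}.
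\end{eg}

\subsection{The Wu manifold}
For $N=SU(3)/SO(3)$, a dense open set of spins is given by $S=c\,uu^T$, with $c\neq0$ and $u=(1-t^2,\mathrm i(1+t^2),2t)$. Up to a constant factor,
$$W=\sum_{a<b}c_ac_b\,\frac{(t_a-t_b)^4}{(z_a-z_b)^2}.$$
By the previous subsection, all the $t_a$ of an equilibrium coincide when $d\leq3$.

\begin{eg}
Take $d\geq4$ and $t_a=z_a$. The derivatives of $W$ with respect to $c_a$, $t_a$ and $z_a$ vanish exactly when $\sum_bc_b(z_a-z_b)^2=\sum_bc_b(z_a-z_b)=0$ for all $a$, that is, when
$$\sum_bc_b=\sum_bc_bz_b=\sum_bc_bz_b^2=0 .$$
So any $d$ distinct points $z_b$, together with non-zero weights $c_b$ whose first three moments vanish, define a harmonic sphere of energy $4\pi d$ in the Wu manifold.
\end{eg}

\begin{thebibliography}{99}

\bibitem{AMM} H. Airault, H. P. McKean and J. Moser, \emph{Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem}, Comm. Pure Appl. Math. 30 (1977), 95--148.

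\bibitem{An1} C. K. Anand, \emph{Uniton bundles}, arXiv:dg-ga/9508011.

\bibitem{An2} C. K. Anand, \emph{A closed form for unitons}, arXiv:dg-ga/9512009.

\bibitem{BG} F. E. Burstall and M. A. Guest, \emph{Harmonic two-spheres in compact symmetric spaces, revisited}, Math. Ann. 309 (1997), 541--572.

\bibitem{CP} N. Correia and R. Pacheco, \emph{Harmonic spheres in outer symmetric spaces, their canonical elements and Weierstrass-type representations}, arXiv:1412.8348.

\bibitem{Cr} T. A. Crawford, \emph{The space of harmonic maps from the 2-sphere to the complex projective plane}, Canad. Math. Bull. 40 (1997), 285--295.

\bibitem{DH} J. Dorfmeister and G. Haak, \emph{Meromorphic potentials and smooth surfaces of constant mean curvature}, Math. Z. 224 (1997), 603--640.

\bibitem{DPW} J. Dorfmeister, F. Pedit and H. Wu, \emph{Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. 6 (1998), 633--668.

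\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem{EGMP} A. Eremenko, A. Gabrielov, G. Mondello and D. Panov, \emph{Moduli spaces for Lam\'e functions and Abelian differentials of the second kind}, Commun. Contemp. Math. 24 (2022).

\bibitem{EMQ} J.-H. Eschenburg, A.-L. Mare and P. Quast, \emph{Pluriharmonic maps into outer symmetric spaces and a subdivision of Weyl chambers}, Bull. London Math. Soc. 42 (2010), 1121--1133.

\bibitem{Fe} L. Fern\'andez, \emph{The dimension and structure of the space of harmonic 2-spheres in the $m$-sphere}, Ann. of Math. 175 (2012), 1093--1125.

\bibitem{FSW} M. J. Ferreira, B. A. Sim\~oes and J. C. Wood, \emph{All harmonic 2-spheres in the unitary group, completely explicitly}, Math. Z. 266 (2010), 953--978.

\bibitem{GH} J. Gibbons and T. Hermsen, \emph{A generalisation of the Calogero--Moser system}, Physica D 11 (1984), 337--348.

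\bibitem{GO} M. A. Guest and Y. Ohnita, \emph{Group actions and deformations for harmonic maps}, J. Math. Soc. Japan 45 (1993), 671--704.

\bibitem{Ka} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem{LO} F. Liu and B. Osserman, \emph{The irreducibility of certain pure-cycle Hurwitz spaces}, Amer. J. Math. 130 (2008), 1687--1708.

\bibitem{Lo} B. Loo, \emph{The space of harmonic maps of $S^2$ into $S^4$}, Trans. Amer. Math. Soc. 313 (1989), 81--102.

\bibitem{PR} G. Pappas and M. Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008), 118--198.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

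\bibitem{Se} G. Segal, \emph{Loop groups and harmonic maps}, in: Advances in homotopy theory, London Math. Soc. Lecture Note Ser. 139 (1989), 153--164.

\bibitem{Uh} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. 30 (1989), 1--50.

\bibitem{Ve} J.-L. Verdier, \emph{Applications harmoniques de $S^2$ dans $S^4$}, in: Geometry today, Progr. Math. 60, Birkh\"auser, 1985, 267--282.

\end{thebibliography}

\end{document}
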